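\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\M}{\mathcal{M}_2}
\newcommand{\qj}{\mathrm{j}}

\title{Sinh-Gordon Solutions of Spectral Genus Two\\ and Constrained Willmore Tori: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{KPS} Knopf, Pe\~na Hoepner and Schmidt determine the isospectral sets and the period lattices of the sinh-Gordon solutions of spectral genus two. They deduce that every elliptic curve carries three constrained Willmore immersions into $\mathbb{H}$, and they calculate the Willmore energy. We give short proofs of this result and of all the theorems leading to it. The orbits are found by the second derivative test at a single maximum. The eigenvalues of the monodromies are written down as exponentials of Cauchy integrals, which yields explicit generators of the lattice. The conformal classes are read off from two integrals with monotone integrands. Morse theory, homology bases, limits of abelian differentials and elliptic functions are not needed.
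\end{abstract}

\section{Introduction}
We consider real solutions of the elliptic \emph{sinh-Gordon equation}
\begin{equation}\label{sinh}
u_{z\bar z}+2\sinh(2u)=0,\qquad z=x+iy\in\C .
\end{equation}
By the work of Pinkall and Sterling \cite{PS} and Hitchin \cite{Hi}, its doubly periodic solutions arise from ordinary differential equations for matrix polynomials, the potentials. In spectral genus two, and in the normalization of \cite{KPS}, the space $\mathcal{P}_2$ of potentials consists of
\[
\zeta=\begin{pmatrix}A&B\\C&-A\end{pmatrix}
=\begin{pmatrix}\alpha\lambda-\bar\alpha\lambda^2&-\gamma^{-1}+\beta\lambda-\gamma\lambda^2\\
\gamma\lambda-\bar\beta\lambda^2+\gamma^{-1}\lambda^3&-\alpha\lambda+\bar\alpha\lambda^2\end{pmatrix},
\qquad\alpha,\beta\in\C,\ \gamma>0 .
\]
They evolve by the Lax equation $d\zeta=[\zeta,\Omega]$ with
\[
\Omega=\begin{pmatrix}\frac12(\alpha\,dz-\bar\alpha\,d\bar z)&-\gamma^{-1}\lambda^{-1}dz-\gamma\,d\bar z\\
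\gamma\,dz+\gamma^{-1}\lambda\,d\bar z&-\frac12(\alpha\,dz-\bar\alpha\,d\bar z)\end{pmatrix}.
\]
In components this reads
\begin{equation}\label{lax}
\begin{gathered}
\gamma_z=-\alpha\gamma,\qquad\alpha_z=\beta\gamma-\bar\beta\gamma^{-1},\qquad\alpha_{\bar z}=\gamma^2-\gamma^{-2},\\
\beta_z=2\bar\alpha\gamma^{-1}-\alpha\beta,\qquad\beta_{\bar z}=\bar\alpha\beta-2\alpha\gamma .
\end{gathered}
\end{equation}
From \eqref{lax} one checks that the flows in $x$ and $y$ commute, that $d\Omega+\Omega\wedge\Omega=0$, and that $u=\ln\gamma$ solves \eqref{sinh}. The flows preserve $\det\zeta=\lambda a(\lambda)$, where
\begin{equation}\label{coeff}
\begin{gathered}
a(\lambda)=\lambda^4+a_1\lambda^3+a_2\lambda^2+\bar a_1\lambda+1,\\
a_1=-\bar\alpha^2-\beta\gamma^{-1}-\bar\beta\gamma,\qquad a_2=2|\alpha|^2+|\beta|^2+\gamma^2+\gamma^{-2}.
\end{gathered}
\end{equation}
The fibres $I(a)$ of the map $\zeta\mapsto a$ are the isospectral sets.

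A conformal immersion of an elliptic curve into $\mathbb{H}\simeq\R^4$ is \emph{constrained Willmore} if it is a critical point of $W=\int|H|^2dA$ among conformal immersions. The main result of Knopf, Pe\~na Hoepner and Schmidt \cite{KPS} is that the system \eqref{lax} produces three such immersions of every elliptic curve, with explicit energy. It is made up of their Theorems 2.1, 3.5, 4.1, 5.6 and 5.7. We prove all five, as Theorems \ref{orbits}, \ref{lattice}, \ref{onto}, \ref{immersion} and \ref{energy}, without using any result of \cite{KPS}. One formula there contains a misprint, which we correct in Remark~\ref{weierstrass}.

Isospectral sets of arbitrary genus were studied earlier with loop group methods in \cite{HKS}. The limit arguments of \cite{KPS} for abelian differentials are developed further in \cite{CKKS,Og}, and the energy formula and the three immersions are taken up in \cite{HOS}. We know of no proof of the whole result other than the original one.\vspace{3mm}

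\noindent{\bf Outline of the Paper.}
Section~\ref{sec iso} treats the orbits. As in \cite{KPS} we look at extrema of $\gamma$, but we need only the maximum. There the second derivative test is the classical Schur--Cohn test for $B$, so that $B$ is the Fej\'er--Riesz factor of $a$. This replaces the global rank calculation and the Morse theory. Wright \cite{Wr} uses a factorization at a maximum in a similar way to bound finite-gap solutions.

In Section~\ref{sec periods} we construct generators of the period lattice by Cauchy integrals, a standard device for scalar Riemann--Hilbert problems. For smooth curves the resulting formula is a form of the classical reciprocity law. Continuity of the lattice is then evident, and its degeneration follows from a comparison of two signs. The proof of Lemma~\ref{monodromy} is the usual Symes argument, as in \cite[Lemma~3.1]{KPS}. The maximum principle for $\ln|\mu|$ also appears in \cite[Lemma~3.4]{KPS}, for another purpose.

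In Section~\ref{sec g1} we choose coordinates in which all four entries of the Jacobian of the conformal class have an evident sign. This replaces the calculation with Weierstra\ss{} functions. In Section~\ref{sec willmore} we differentiate the maps of \cite{KPS} directly. The formula for $W$ in terms of the left normal is from \cite{PP,BFLPP}, and the criterion for being constrained Willmore is due to Bohle \cite[Section~6]{Bo}. We include short proofs of both. Residue formulas for the energy go back to \cite{Hi}. We derive the one needed here from a conservation law.

\section{The Isospectral Sets and Their Orbits}\label{sec iso}
Let $\M$ be the set of all polynomials \eqref{coeff}. For $\lambda\in\Sone$ the matrix $\lambda^{-3/2}\zeta$ is anti-hermitian, and so
\begin{equation}\label{norm}
\lambda^{-2}a(\lambda)=|A(\lambda)|^2+|B(\lambda)|^2\qquad\text{on }\Sone .
\end{equation}
Hence the roots of $a$ can be listed as $\lambda_1,\bar\lambda_1^{-1},\lambda_2,\bar\lambda_2^{-1}$ with $0<|\lambda_j|\le1$. If $a$ has a root on $\Sone$, we choose $\lambda_1\in\Sone$. On $\Sone$ the left hand side of \eqref{norm} equals $|\lambda-\lambda_1|^2|\lambda-\lambda_2|^2/(\bar\lambda_1\bar\lambda_2)$. Therefore $\lambda_1\lambda_2>0$, and $I(a)$ contains the potential
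\[
\zeta_a:\qquad\alpha=0,\qquad B=-\gamma_a(\lambda-\lambda_1)(\lambda-\lambda_2),\qquad\gamma_a=(\lambda_1\lambda_2)^{-1/2}.
\]
The five strata of $\M$ considered in \cite{KPS} are given by
\begin{gather*}
\M^1:\ \lambda_1\ne\lambda_2,\ |\lambda_1|,|\lambda_2|<1,\qquad
\M^2:\ |\lambda_2|<|\lambda_1|=1,\qquad
\M^3:\ \lambda_1\ne\lambda_2,\ |\lambda_1|=|\lambda_2|=1,\\
\M^4:\ \lambda_1=\lambda_2\in\Sone,\qquad
\M^5:\ \lambda_1=\lambda_2\notin\Sone .
\end{gather*}

\begin{theorem}\label{orbits}
Every $I(a)$ is compact, and \eqref{lax} integrates to an action of $\C$ on $\mathcal{P}_2$.
\begin{enumerate}
\item If $a\in\M^1$, then $I(a)$ is a single orbit and a two-dimensional submanifold.
\item If $a\in\M^2$, then $I(a)$ is a single orbit and a circle.
\item If $a\in\M^3\cup\M^4$, then $I(a)$ is a fixed point.
\item If $a\in\M^5$, then exactly one element of $I(a)$ vanishes at a root of $a$. It vanishes at both roots and is a fixed point. Its complement is a single orbit, which is a non-compact two-dimensional submanifold and is dense in $I(a)$.
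\end{enumerate}
\end{theorem}

\begin{proof}
The formula for $a_2$ shows that $\zeta\mapsto a$ is proper. So $I(a)$ is compact and the flows are complete. By \eqref{lax} the fixed points are given by $\alpha=0$, $\gamma=1$, $\beta\in\R$. They have $a=(\lambda^2-\beta\lambda+1)^2$, so there are none for $a\in\M^1\cup\M^2$.\vspace{2mm}

\emph{Parts 2 and 3.} Here $A(\lambda_1)=B(\lambda_1)=0$ by \eqref{norm}, that is,
\begin{equation}\label{reduced}
\alpha=t\sqrt{\lambda_1}\quad\text{with }t\in\R,\qquad\beta=\gamma\lambda_1+\gamma^{-1}\bar\lambda_1 .
\end{equation}
Then $a_2=2(t^2+\gamma^2+\gamma^{-2}+\Re\lambda_1^2)$. Thus $(t,\gamma)$ embeds $I(a)$ into the set $t^2+\gamma^2+\gamma^{-2}=\gamma_a^2+\gamma_a^{-2}$. In part~3 we have $\gamma_a=1$, and this set is a point. In part~2 it is a closed convex curve. Since there are no fixed points, every orbit is open in this curve. As $I(a)$ is closed and the curve is connected, one orbit fills it.\vspace{2mm}

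\emph{Parts 1 and 4.} The roots $\xi_1,\xi_2$ of $B$ obey $\xi_1\xi_2=\gamma^{-2}$ and $\xi_1+\xi_2=\beta\gamma^{-1}$. By \eqref{lax} we have $\alpha_{\bar z}=\gamma^2(1-|\xi_1\xi_2|^2)$ and $\alpha_z=\gamma^2\big(\xi_1(1-|\xi_2|^2)+\xi_2(1-|\xi_1|^2)\big)$. This gives the Schur--Cohn identity
\begin{equation}\label{schur}
|\alpha_{\bar z}|^2-|\alpha_z|^2=\gamma^4(1-|\xi_1|^2)(1-|\xi_2|^2)\,|1-\xi_1\bar\xi_2|^2 .
\end{equation}

We claim that the closure of every orbit other than a fixed point contains $\zeta_a$. If $\gamma\le1$ on an orbit, then $u$ is bounded and, by \eqref{sinh}, subharmonic on $\C$. So $u$ is constant, and the orbit is a fixed point by \eqref{lax}. Otherwise $\gamma$ attains a maximum $\gamma>1$ at some $\zeta$ in the closure. The closure contains the orbit of $\zeta$. Hence $u_z=0$ and $|u_{zz}|\le-u_{z\bar z}$ at $\zeta$. Since $u_z=-\alpha$, we get $\alpha=0$, and \eqref{schur} is non-negative. Together with $|\xi_1\xi_2|<1$ this forces $|\xi_1|,|\xi_2|\le1$. Now \eqref{norm} shows that $B$ has the roots $\lambda_1,\lambda_2$. So $\zeta=\zeta_a$, as claimed.

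Next we show that the orbit $O$ of $\zeta_a$ is open in $I(a)$. By \eqref{norm}, a variation $\dot B$ of $B$ at $\zeta_a$ preserves $a$ to first order only if $\Re(\dot B/B)=0$ on $\Sone$. The function $\dot B/B$ is holomorphic on $1\le|\lambda|\le\infty$ and real at $\infty$, so then $\dot B=0$. Thus the derivative of $(a_1,a_2)$ with respect to $(\beta,\gamma)$ is invertible, and near $\zeta_a$ the set $I(a)$ is a smooth graph over the $\alpha$-plane. By \eqref{schur} the map $z\mapsto\alpha$ is a local diffeomorphism there. Hence $O$ contains a neighborhood of $\zeta_a$ in $I(a)$. Moving this neighborhood by the action, we see that $O$ is open in $I(a)$ and is a two-dimensional submanifold.

By the claim, every orbit other than a fixed point meets $O$ and so equals $O$. This proves part~1.

In part~4 the root $\lambda_1$ is real, since $\lambda_1^2>0$. So $a=(\lambda^2-b\lambda+1)^2$ with $b\in\R$, $|b|>2$. There is one fixed point, $(\alpha,\beta,\gamma)=(0,b,1)$, and it vanishes at $\lambda_1^{\pm1}$. Conversely, a potential which vanishes at one of these points has $\alpha=0$ and $B(\lambda_1)=B(\lambda_1^{-1})=0$, so it is this fixed point. Finally, for small $t>0$ the equations
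\[
\gamma=1,\qquad\alpha^2=2bt,\qquad\beta=b(1-t)+i\sqrt{t(2b^2-4|b|-b^2t)}
\]
define elements of $I(a)$ by \eqref{coeff}. They lie in $O$ and tend to the fixed point as $t\to0$.
\end{proof}

\section{Generators of the Lattice of Periods}\label{sec periods}
Let $a$ belong to $\M^\circ=\M^1\cup\M^2\cup\M^3$, which means $\lambda_1\ne\lambda_2$. On the curve
\[
\Sigma^*=\{(\lambda,\nu)\in\C^\times\times\C\mid\nu^2+\lambda a(\lambda)=0\}
\]
we consider functions $\mu=g_0(\lambda)+g_1(\lambda)\nu$ with $g_0,g_1$ holomorphic on $\C^\times$. We call such a function a \emph{multiplier} for $\omega\in\C$ if
\begin{enumerate}
\item[(i)] $\mu(\lambda,\nu)\mu(\lambda,-\nu)=1$,
\item[(ii)] $|\mu|=1$ for $\lambda\in\Sone$,
\item[(iii)] $\mu\exp(-\omega\nu/\lambda)$ extends holomorphically to $(\lambda,\nu)=(0,0)$ with value $1$.
\end{enumerate}
The numbers $\omega$ which have a multiplier form a group $\tilde\Gamma_a$.

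This is the group of \cite[Theorem~3.5]{KPS}. There (ii) is stated as the equivalent reflection symmetry, and (iii) is replaced by $d\ln\mu=\frac{b(\lambda)}{2\nu}d\ln\lambda$ for a cubic polynomial $b$ with $b(0)=\omega$. Indeed, by (i) this equation defines a holomorphic function $b$ on $\C^\times$. Since $d(\nu/\lambda)=\frac{a-\lambda a'}{2\nu}d\ln\lambda$, one of $\pm\mu$ obeys (iii) exactly if $b$ extends to $0$ with $b(0)=\omega$. By (ii) we have $\bar\lambda^3b(\bar\lambda^{-1})=-\overline{b(\lambda)}$, so $b$ is then a polynomial of degree at most three.

Fix $\zeta_0\in I(a)$ and let $\zeta(z)$ be the solution of \eqref{lax} with $\zeta(0)=\zeta_0$. The frame $F$ is defined by $dF=F\Omega$ and $F(0)=1$. It is holomorphic in $\lambda\in\C^\times$, has determinant one, is unitary on $\Sone$, and satisfies $\zeta=F^{-1}\zeta_0F$.

\begin{lemma}\label{monodromy}
A number $\omega$ lies in $\tilde\Gamma_a$ if and only if $F(\omega)$ commutes with $\zeta_0$ and is scalar wherever $\zeta_0$ vanishes. Its multiplier is then determined by $F(\omega)=g_0+g_1\zeta_0$.
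\end{lemma}

\begin{proof}
The roots of $a$ are at most double, so $\zeta_0$ has at most simple zeros. Hence the condition on $F(\omega)$ says that it has the form $\mu(\zeta_0):=g_0+g_1\zeta_0$ with holomorphic $g_0,g_1$. The map $\mu\mapsto\mu(\zeta_0)$ is multiplicative, because $\zeta_0^2=-\lambda a$. Condition (i) means $\det\mu(\zeta_0)=1$. Condition (ii) means that $\mu(\zeta_0)$ is unitary on $\Sone$, since $\zeta_0$ is normal there. Condition (iii) means that $E=\exp(-\omega\zeta_0/\lambda)\mu(\zeta_0)$ is entire and has at $\lambda=0$ the form $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, since $\zeta_0$ is non-zero and strictly upper triangular there.

The matrix $G=F^{-1}\exp(z\zeta_0/\lambda)$ solves $dG=(\lambda^{-1}\zeta\,dz-\Omega)G$. The coefficient is a polynomial in $\lambda$, and at $\lambda=0$ it is upper triangular with real diagonal. So $G$ is entire in $\lambda$, and at $\lambda=0$ it is upper triangular with positive diagonal.

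If $\mu$ is a multiplier, then $F(\omega)^{-1}\mu(\zeta_0)=G(\omega)E$ is entire with values in $\mathrm{SU}(2)$ on $\Sone$. By reflection it is bounded, hence constant. Being unitary and triangular with positive diagonal, it equals $1$. Conversely, if $F(\omega)=\mu(\zeta_0)$, then (i) and (ii) hold and $E=G(\omega)^{-1}$ is entire. As $E$ commutes with $\zeta_0$, its diagonal entries at $\lambda=0$ are equal. They are positive with product one, which gives (iii).
\end{proof}

Choose disjoint, smoothly bounded closed topological discs $D_1,D_2\subset\C^\times$ which are invariant under $\lambda\mapsto\bar\lambda^{-1}$, with $\lambda_j$ in the interior of $D_j$. For example, join $\lambda_1$ and $\lambda_2$ to $\Sone$ by disjoint arcs, reflect the arcs and thicken them. Since $D_j$ contains two roots of $\lambda a(\lambda)$, counted with multiplicity, we can choose a branch of $\nu$ along $\partial D_j$. For $\lambda\in\C^\times\setminus\partial D_j$ we put
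\begin{equation}\label{cauchy}
h_j(\lambda)=\oint_{\partial D_j}\frac{\xi}{\lambda(\xi-\lambda)}\,\frac{d\xi}{2\nu(\xi)},\qquad
\omega_j=\oint_{\partial D_j}\frac{d\lambda}{2\nu},\qquad
\kappa_j=\oint_{\partial D_j}\frac{d\lambda}{2\lambda\nu}.
\end{equation}
Near $\lambda=0$ we have $h_j=\omega_j\lambda^{-1}+\kappa_j+O(\lambda)$.

\begin{lemma}\label{generators}
The group $\tilde\Gamma_a$ is a lattice with basis $\omega_1,\omega_2$. The multiplier $\mu_j$ of $\omega_j$ equals $\exp(\nu h_j)$ outside $D_j$ and $-\exp(\nu h_j)$ inside $D_j$. In particular, $(\mu_1,\mu_2)$ equals $(-1,1)$ at $\lambda_1$ and $(1,-1)$ at $\lambda_2$.
\end{lemma}

\begin{proof}
By Cauchy's formula $h_j$ continues holomorphically across $\partial D_j$ from both sides, and the two continuations differ by $\pi i/\nu$. So the two expressions for $\mu_j$ fit together. The coefficients $g_0=\pm\cosh(\nu h_j)$ and $g_1=\pm\nu^{-1}\sinh(\nu h_j)$ are even in $\nu$ and hence holomorphic on $\C^\times$. Conditions (i) and (iii) are clear.

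On $\Sone$ we have $\bar\nu=-\lambda^{-3}\nu$ by \eqref{norm}. It follows that $\overline{\nu(1/\bar\xi)}=-\xi^{-3}\nu(\xi)$ on $\partial D_j$, because both sides have the same square and agree where $\partial D_j$ meets $\Sone$. The substitution $\xi\mapsto1/\bar\xi$ reverses the orientation of $\partial D_j$ and gives $\bar h_j=\lambda^3h_j$ on $\Sone$. So $\nu h_j$ is imaginary there, which is (ii). Thus $\omega_j\in\tilde\Gamma_a$.

Now let $\mu$ be a multiplier for $\omega=t_1\omega_1+t_2\omega_2$ with real $t_1,t_2$. The function
\[
v=\ln|\mu|-t_1\ln|\mu_1|-t_2\ln|\mu_2|
\]
is odd in $\nu$ and tends to $0$ as $\lambda\to0$. So $|v|$ is a continuous function on the disc $|\lambda|\le1$ which is harmonic where it is positive. It vanishes on $\Sone$, and by the maximum principle it vanishes identically. Hence $\ln\mu=t_1\ln\mu_1+t_2\ln\mu_2$ near $(0,0)$ for the branches normalized by (iii). Continue this identity along a path to $\lambda_j$ which crosses $\partial D_j$ once and avoids the other disc. At the end point $\ln\mu_j=\pm\pi i$, while the other logarithm vanishes. So $\ln\mu=\pm\pi it_j$ there, and $t_j\in\Z$ because $\mu=\pm1$ by (i). If $\omega=0$, we may take $\mu=1$ and obtain $t_1=t_2=0$. Thus $\omega_1,\omega_2$ form a real basis of $\C$, and the elements of $\tilde\Gamma_a$ have integer coordinates.
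\end{proof}

From now on we choose the branches of $\nu$ such that $\Im(\omega_2/\omega_1)>0$. The periods whose multiplier takes the same value at $\lambda_1$ and $\lambda_2$ form the sublattice
\[
\hat\Gamma_a=\{n_1\omega_1+n_2\omega_2\mid n_1+n_2\text{ even}\}
\]
of index two. Let $\mathcal{F}$ be the space of lattices up to multiplication by $\C^\times$, that is, the upper half plane modulo $\mathrm{SL}(2,\Z)$. Let $T(a)\in\mathcal{F}$ be the class of $\tilde\Gamma_a$.

\begin{theorem}\label{lattice}
For $a\in\M^\circ$ the group $\tilde\Gamma_a$ is a lattice, and for $a\in\M^1$ it is the isotropy group of every $\zeta_0\in I(a)$. The map $T:\M^\circ\to\mathcal{F}$ is continuous, and $T(a)$ leaves every compact subset of $\mathcal{F}$ as $a$ tends to a point of $\M^4\cup\M^5$.
\end{theorem}

\begin{proof}
The first sentence follows from the two lemmas, since $\zeta_0$ has no zeros for $a\in\M^1$. The discs $D_j$ can be kept fixed under small changes of $a$. So $\omega_j$ and $\kappa_j$ are locally smooth functions of the coefficients of $a$, and $T$ is continuous.

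Suppose that $T$ stays in a compact set along a sequence in $\M^\circ$ with limit in $\M^4\cup\M^5$. Then $\lambda_1$ and $\lambda_2$ have the same limit. So for all but finitely many terms we can choose $D_1$ and $D_2$ inside one fixed reflection invariant disc $D\subset\C^\times$, whose boundary stays away from the roots. The non-zero lattice vectors $\oint_{\partial D}\frac{d\lambda}{2\nu}=\pm\omega_1\pm\omega_2$ are bounded. Hence the shortest vectors are bounded, and by the assumption on $T$ the lattices have bounded bases. Each basis contains a vector $\omega\notin\hat\Gamma_a$. By the two lemmas, the trace of $F(\omega)$ equals $2$ at one of the points $\lambda_1,\lambda_2$ and $-2$ at the other. But $F$ is continuous in $(\zeta_0,z,\lambda)\in\mathcal{P}_2\times\C\times\C^\times$, all three arguments stay in compact sets, and $\lambda_1-\lambda_2\to0$. This is a contradiction.
\end{proof}

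\section{Calculation of the Lattices in $\M^2$ and $\M^3$}\label{sec g1}
For $a\in\M^2\cup\M^3$ we write
\[
\lambda_1=e^{i\theta},\qquad\lambda_2=re^{-i\theta},\qquad k=\tfrac12(r+r^{-1}),\qquad c=\cos2\theta .
\]
Then $\theta\in\R/2\pi\Z$ and $k>1$ are coordinates on $\M^2$, and $\M^3$ is given by $k=1$, $\theta\notin\pi\Z$. On $[1,k]$ we use the measure
\[
dm=\frac{dt}{\sqrt{(k-t)(t^2-1)}} .
\]
For $k=1$ it stands for its limit, the point mass $\pi/\sqrt2$ at $t=1$.

Let $\theta\notin\pi\Z$ and $k>1$. With $\xi=e^{i\theta}\lambda$, $\xi_0=e^{2i\theta}$ and $R=\sqrt{2k-\xi-\xi^{-1}}$ we have
\[
\frac{d\lambda}{2\nu}=e^{-i\theta/2}\frac{\xi_0}{\xi_0-\xi}\,\frac{d\xi}{2\xi R}.
\]
We shrink $D_1$ to the point $\xi=\xi_0$ and $D_2$ to the interval $r\le\xi\le r^{-1}$. For suitable branches \eqref{cauchy} becomes
\begin{align*}
\omega_1&=\frac{-\pi ie^{-i\theta/2}}{\sqrt{2(k-c)}},&\kappa_1&=e^{-i\theta}\omega_1,\\
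\omega_2&=e^{-i\theta/2}\int_r^{1/r}\frac{\xi_0}{\xi_0-\xi}\,\frac{d\xi}{\xi R},&
\kappa_2&=e^{-i\theta}\omega_2+e^{i\theta/2}\int_r^{1/r}\frac1\xi\,\frac{d\xi}{\xi R}.
\end{align*}
On either side of $\xi=1$ the substitution $t=\frac12(\xi+\xi^{-1})$ turns the measure $\frac{d\xi}{\xi R}$ into $dm/\sqrt2$. The values of the two integrands at $\xi$ and $\xi^{-1}$ add up to $\frac{t-\xi_0}{t-c}$ and $2t$, respectively. Hence
\begin{gather}
\tau:=\frac{\omega_2}{\omega_1}=\frac{\sqrt{k-c}}{\pi}\int\Big(\frac{\sin2\theta}{t-c}+i\Big)dm,\label{tau}\\
4i(\omega_1\kappa_2-\omega_2\kappa_1)=\frac{4\pi}{\sqrt{k-c}}\int t\,dm.\label{pairing}
\end{gather}
By continuity both formulas hold for $k=1$, where $\tau=e^{i\theta}$ for $0<\theta<\pi$. For $k>1$ our basis extends smoothly from $0<\theta<\pi$ to $0\le\theta\le\pi$. Indeed, near an end point it differs by a constant integer matrix from a basis defined with fixed discs. The sublattice $\hat\Gamma_a$ varies continuously and so keeps its description in this basis.

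\begin{theorem}\label{onto}
The restriction of $T$ to $\M^2$ is an immersion, in the sense that its local lifts to the upper half plane have invertible derivative. Its image consists of all classes except the hexagonal one. Moreover, every lattice $\Lambda$ together with a sublattice $\Lambda'$ of index two is a complex multiple of $(\tilde\Gamma_a,\hat\Gamma_a)$ for some $a\in\M^2\cup\M^3$.
\end{theorem}

\begin{proof}
We first show that $\tau=X+iY$ has invertible derivative for $k>1$, and that it maps the parameters with $0\le\theta\le\pi$ bijectively onto
\[
\mathcal{D}=\{\tau\in\C\mid\Im\tau>0,\ |\Re\tau|\le1,\ |\tau|\ge1\}.
\]
By \eqref{tau}, the substitution $\theta\mapsto\theta+\pi$ preserves $\tau$, and $\theta\mapsto\pi-\theta$ replaces it by $-\bar\tau$. So it suffices to treat $0\le\theta\le\frac\pi2$.

For $0<\theta<\frac\pi2$ we use the coordinates $P=\frac{1-c}{1+c}=\tan^2\theta$ and $Q=\frac{k-c}{1+c}$, which range over $0<P\le Q$. With $\sigma=\frac{t-c}{1+c}$ formula \eqref{tau} reads
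\[
\tau=\frac1\pi\int_P^Q\Big(\frac{\sqrt{PQ}}{\sigma}+i\sqrt Q\Big)\frac{d\sigma}{\sqrt{(Q-\sigma)(\sigma-P)(1+\sigma)}}.
\]
We substitute $\sigma^{-1}=P^{-1}\cos^2\varphi+Q^{-1}\sin^2\varphi$ in the real part and $\sigma=P\cos^2\varphi+Q\sin^2\varphi$ in the imaginary part. If $\langle\cdot\rangle$ denotes the mean over $0\le\varphi\le\frac\pi2$, we get
\begin{equation}\label{XY}
X=\Big\langle\Big(1+\frac1{P^{-1}\cos^2\varphi+Q^{-1}\sin^2\varphi}\Big)^{-\frac12}\Big\rangle,\qquad
Y=\Big\langle\Big(\frac{1+P\cos^2\varphi}{Q}+\sin^2\varphi\Big)^{-\frac12}\Big\rangle .
\end{equation}
The integrands show that
\[
X_P<0,\qquad X_Q<0,\qquad Y_P<0,\qquad Y_Q>0 .
\]
So the Jacobian $X_PY_Q-X_QY_P$ is negative. As $P$ runs through $(0,Q]$, the value $X$ falls from $1$ to $(1+Q)^{-1/2}$. Hence for $0<X_0<1$ the level set $X=X_0$ is the graph of a continuous decreasing function $P(Q)$ on $Q\ge X_0^{-2}-1$. It starts on the diagonal $P=Q$, where $|\tau|=1$. Along it $Y$ increases strictly, and $Y\to\infty$ because $\langle1/\sin\varphi\rangle=\infty$. Thus the part $0<X<1$ of $\mathcal{D}$ is covered exactly once.

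For $\theta=\frac\pi2$ we have $X=0$ and $Y=\langle(\frac2{k+1}\cos^2\varphi+\sin^2\varphi)^{-1/2}\rangle$. For $\theta=0$ we have $P=0$, $X=1$ and $Y=\langle(\frac2{k-1}+\sin^2\varphi)^{-1/2}\rangle$. In both cases $X_k=0$ and $Y_k>0$, and $Y$ runs through $[1,\infty)$ and $(0,\infty)$, respectively. It remains to check $X_\theta\ne0$. At $\theta=\frac\pi2$ this is visible in \eqref{tau}. For $\theta=0$ we use $1-(1+\sigma)^{-1/2}\ge\frac{\sigma}{2(1+Q)}$ for $0\le\sigma\le Q$. The function $\sigma$ in the formula for $X$ has mean $\sqrt{PQ}$. So $1-X\ge\frac{\sqrt Q}{2(1+Q)}\tan\theta$, which gives $X_\theta<0$ at $\theta=0$. This proves the assertions about $\tau$. In particular $\M^2$ corresponds to the part $|\tau|>1$ of $\mathcal{D}$.

Given $\Lambda'\subset\Lambda$, rescale so that $1$ is a shortest vector of $\Lambda\setminus\Lambda'$. It is primitive, so $\Lambda=\Z+\Z\tau$ with $\Im\tau>0$. Adding an integer to $\tau$ we achieve $\tau\notin\Lambda'$ and $|\Re\tau|\le1$. Then $\tau\in\mathcal{D}$ and $\Lambda'=\{n_1+n_2\tau\mid n_1+n_2\text{ even}\}$. This proves the last statement of the theorem.

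Every class has a representative with $|\Re\tau|\le\frac12$ and $|\tau|\ge1$. If it is not hexagonal, one of $\tau,\tau\pm1$ lies in $\mathcal{D}$ and has modulus greater than one. Conversely, let $\tau\in\mathcal{D}$ with $|\tau|>1$. For odd $n_1+n_2$ and $n_2\ne0$ we have $|n_1+n_2\tau|^2>(|n_1|-|n_2|)^2\ge1$. So $\Lambda\setminus\Lambda'$ has only two shortest vectors, whereas it has four if $\Lambda$ is hexagonal.
\end{proof}

\section{The Immersions $f_a$ and Their Willmore Energy}\label{sec willmore}
We identify the quaternion $v+w\qj$, where $v,w\in\C$, with the matrix $\left(\begin{smallmatrix}v&w\\-\bar w&\bar v\end{smallmatrix}\right)$. Every vector in $\C^2$ is the first column of exactly one quaternion. Let $a\in\M^\circ$, and let $\chi$ be an eigenvector of $\zeta_0(\lambda)$ with eigenvalue $\nu$. For $\omega\in\tilde\Gamma_a$ with multiplier $\mu$, Lemma~\ref{monodromy} gives $\zeta(\omega)=\zeta_0$ and so $F(z+\omega)=F(\omega)F(z)$. Hence the nowhere vanishing function $\psi=(p,q)^T=F^{-1}\chi$ obeys
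\begin{equation}\label{psi}
d\psi=-\Omega\psi,\qquad\zeta\psi=\nu\psi,\qquad\psi(z+\omega)=\mu^{-1}\psi(z).
\end{equation}
Let $s_j:\C\to\mathbb{H}$ have as first column such a function $\psi$ for $(\lambda,\nu)=(\lambda_j,0)$. The maps constructed in \cite{KPS} are
\[
f_a=s_1^{-1}s_2 .
\]
The second column of $s_j$ belongs to the root $\bar\lambda_j^{-1}$. Using that root instead only multiplies $s_j$ by a constant from the right.

\begin{theorem}\label{immersion}
For every $a\in\M^\circ$ the map $f_a$ is a conformal immersion of $\C/\hat\Gamma_a$ into $\mathbb{H}$. It changes its sign under translation by elements of $\tilde\Gamma_a\setminus\hat\Gamma_a$.
\end{theorem}

\begin{proof}
By \eqref{psi} and Lemma~\ref{generators}, translation by $\omega_j$ changes the sign of $s_j$ and preserves the other factor. This gives the periodicity and the sign.

Let $M=v+w\qj$ be the quaternion which maps $(p,q)^T$ to $(\lambda^{-1}q,-\lambda p)^T$, and let $M_j$ be its value for $s_j$. The equation $d\psi=-\Omega\psi$ is the first column of
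\begin{equation}\label{ds}
ds_j=\Theta_js_j,\qquad\Theta_j=-\Omega_{11}+\gamma\,d\bar z\,\qj+\gamma^{-1}dz\,M_j .
\end{equation}
Only the last term depends on $j$, and therefore
\[
df_a=\gamma^{-1}s_1^{-1}dz\,(M_2-M_1)s_2 .
\]
Thus $\partial_yf_a=N\partial_xf_a$ with the imaginary unit quaternion $N=s_1^{-1}is_1$, and $f_a$ is conformal. The definition of $M$ gives
\[
w=\frac{\bar\lambda|p|^2+\lambda^{-1}|q|^2}{|p|^2+|q|^2},\qquad
|M|^2=\frac{|\lambda|^2|p|^2+|\lambda|^{-2}|q|^2}{|p|^2+|q|^2},
\]
and so $1+|M|^2=(\lambda+\bar\lambda^{-1})w$. The map $\lambda\mapsto\lambda+\bar\lambda^{-1}$ is injective on $0<|\lambda|\le1$. Hence $M_1\ne M_2$ everywhere, and $f_a$ is an immersion.
\end{proof}

\begin{theorem}\label{energy}
For every $a\in\M^\circ$ the immersion $f_a$ has Willmore energy
\[
W(a)=4\int_{\C/\hat\Gamma_a}\gamma^2\,dx\,dy=8\int_{\C/\tilde\Gamma_a}\gamma^2\,dx\,dy
=4i(\omega_1\kappa_2-\omega_2\kappa_1)=4i\Res_{(0,0)}\ln\mu_2\,d\ln\mu_1 .
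\]
If $a\in\M^2\cup\M^3$, then $f_a$ is constrained Willmore and
\begin{equation}\label{W}
W(a)=\frac{4\pi}{\sqrt{k-\cos2\theta}}\int_1^k\frac{t\,dt}{\sqrt{(k-t)(t^2-1)}} .
\end{equation}
For $k=1$ this means $W(a)=2\pi^2/|\sin\theta|$.
\end{theorem}

\begin{proof}
Every conformal immersion $f$ of a torus into $\mathbb{H}$ has a left normal $N$ with values in $\mathbb{S}^2\subset\Im\mathbb{H}$, defined by $f_y=Nf_x$. Differentiating this equation and $f_x=-Nf_y$ gives $2|f_x|^2H=\Delta f=(N_y+NN_x)f_x$. Since $\langle NN_x,N_y\rangle\,dx\,dy$ is the pull-back of the area form of $\mathbb{S}^2$, we obtain
\begin{equation}\label{dirichlet}
W(f)=\frac14\int(|N_x|^2+|N_y|^2)\,dx\,dy+2\pi\deg N
=\frac14\int|N_y-NN_x|^2dx\,dy+4\pi\deg N .
\end{equation}
For $f_a$ we have $\deg N=0$, because on a finite covering $N$ factors through the map $s_1/|s_1|$ to $\mathbb{S}^3$. With $M_1=v+w\qj$, equation \eqref{ds} gives
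\begin{equation}\label{dN}
dN=2s_1^{-1}i(\gamma\,d\bar z+\gamma^{-1}w\,dz)\qj s_1,\qquad N_y-NN_x=4\gamma\,s_1^{-1}\qj s_1 .
\end{equation}
This proves the first two expressions for $W(a)$.

For small $\lambda\ne0$ the entry $B$ has no zeros on the compact set $I(a)$. By \eqref{psi} we then have $q=(\nu-A)p/B$, so $p\ne0$ and $-d\ln p=\Omega_{11}+(\nu-A)\Omega_{12}/B$. We subtract the same equation for $-\nu$. This shows that the form
\[
\frac{\Omega_{12}}{B}=\frac{\lambda^{-1}dz+\gamma^2d\bar z}{1-\beta\gamma\lambda+\gamma^2\lambda^2}
=\lambda^{-1}dz+\kappa+O(\lambda),\qquad\kappa=\beta\gamma\,dz+\gamma^2d\bar z,
\]
is closed, and that $\exp\big(2\nu\int_0^{\omega_j}\Omega_{12}/B\big)=\mu_j^2=\exp(2\nu h_j)$. The difference of the two exponents tends to zero with $\lambda$, so it vanishes. Hence $\kappa$ is closed with periods $\kappa_1,\kappa_2$. Stokes' theorem on a period parallelogram gives
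\[
\omega_1\kappa_2-\omega_2\kappa_1=\int_{\C/\tilde\Gamma_a}dz\wedge\kappa=-2i\int_{\C/\tilde\Gamma_a}\gamma^2\,dx\,dy .
\]
In the local coordinate $\ell=\lambda/\nu$ at $(0,0)$ we have $\ln\mu_j=\omega_j\ell^{-1}-\kappa_j\ell+O(\ell^3)$. So the left hand side is also the residue of $\ln\mu_2\,d\ln\mu_1$. This residue is the same for all positively oriented bases of $\tilde\Gamma_a$. Formula \eqref{W} now follows from \eqref{pairing}, and for $\theta\in\pi\Z$ by continuity.

Finally let $|\lambda_1|=1$. Then $M_1=\lambda_1^{-1}\qj$. With $*dz=i\,dz$, equation \eqref{dN} gives $*dN=2s_1^{-1}\varepsilon\qj s_1$, where $\varepsilon=\gamma\,d\bar z-\lambda_1^{-1}\gamma^{-1}dz$. By \eqref{ds}, the part of $d{*}dN$ tangent to $\mathbb{S}^2$ is
\[
2s_1^{-1}(d\varepsilon+2\Omega_{11}\wedge\varepsilon)\qj s_1 .
\]
It vanishes because $\gamma_z=-\alpha\gamma$. So $N$ is harmonic, that is, a critical point of the Dirichlet energy. A variation of $f_a$ through conformal immersions induces a variation of $N$ of constant degree. By the first equation in \eqref{dirichlet}, $W$ is stationary along it.
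\end{proof}

\begin{corollary}
Every elliptic curve $\C/\Gamma$ has three different conformal constrained Willmore immersions into $\mathbb{H}$ which belong to the family $f_a$, $a\in\M^2\cup\M^3$. More precisely, for each of the three points $\delta$ of order two there is one which satisfies $f(z+\delta)=-f(z)$ for this $\delta$ and for no other.
\end{corollary}

\begin{proof}
By Theorem~\ref{onto} we may rescale $z$ such that $\Gamma=\hat\Gamma_a$ and $\Gamma+\Z\delta=\tilde\Gamma_a$. Then Theorems \ref{immersion} and \ref{energy} provide the immersion. It remains to show that $f_a(z+\delta')=-f_a(z)$ implies $\delta'\in\tilde\Gamma_a$. Such a translation preserves $N=s_1^{-1}is_1$, and by \eqref{dN} also $\gamma$ and $s_1^{-1}\qj s_1$. So it preserves $s_1$ and $s_2$ up to sign, and by \eqref{lax} and \eqref{reduced} it preserves $\zeta$. The zeros of $\zeta_0$ are the $\lambda_j$ on $\Sone$. There $s_j=F^{-1}s_j(0)$, so $F(\delta')=\pm1$. Lemma~\ref{monodromy} gives $\delta'\in\tilde\Gamma_a$.
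\end{proof}

\begin{remark}\label{weierstrass}
For comparison we translate \eqref{W} into the Weierstra\ss{} notation of \cite[Section~4]{KPS}. There $\xi=\wp-e_3$ and $(\wp')^2=-4\xi^2R^2$, and the point $z_+\in\frac{\omega'}2+\R$ corresponds to $\xi=\xi_0$. Hence
\[
\omega'e_3+\eta'=-\int_\omega^{\omega+\omega'}(\wp-e_3)=-\frac{i}{\sqrt2}\int t\,dm,\qquad
\frac{\wp'(z_+)}{e_3-\wp(z_+)}=-2i\sqrt{2(k-c)},
\]
and \eqref{W} becomes
\[
W(a)=16\pi(\omega'e_3+\eta')\,\frac{e_3-\wp(z_+)}{\wp'(z_+)} .
\]
In the arXiv version of \cite[Theorem~5.7]{KPS} the last fraction is printed upside down. The expression which precedes it in the proof given there agrees with ours, and so does the value $2\pi^2$ for the Clifford torus, $k=1$ and $\theta=\frac\pi2$.
\end{remark}

\begin{thebibliography}{BFLPP}
\bibitem[Bo]{Bo} C.~Bohle, \emph{Constrained Willmore tori in the 4-sphere}, J. Differential Geom. \textbf{86} (2010), arXiv:0803.0633.

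\bibitem[BFLPP]{BFLPP} F.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit, U.~Pinkall, \emph{Conformal Geometry of Surfaces in $S^4$ and Quaternions}, Lecture Notes in Math. 1772, Springer, 2002.

\bibitem[CKKS]{CKKS} E.~Carberry, M.~Kilian, S.~Klein, M.~U.~Schmidt, \emph{The space of genus two spectral curves of constant mean curvature tori in $\R^3$}, arXiv:2110.00436.

\bibitem[HOS]{HOS} N.~Hasse, R.~Ogilvie, M.~U.~Schmidt, \emph{A new invariant for doubly periodic solutions of the sinh-Gordon equation}, arXiv:2610.39935.

\bibitem[HKS]{HKS} L.~Hauswirth, M.~Kilian, M.~U.~Schmidt, \emph{Finite type minimal annuli in $\mathbb{S}^2\times\R$}, arXiv:1210.5606.

\bibitem[Hi]{Hi} N.~Hitchin, \emph{Harmonic maps from a 2-torus to the 3-sphere}, J. Differential Geom. \textbf{31} (1990), 627--710.

\bibitem[KPS]{KPS} M.~Knopf, R.~Pe\~na Hoepner, M.~U.~Schmidt, \emph{Solutions of the sinh-Gordon equation of spectral genus two and constrained Willmore tori I}, arXiv:1708.00887.

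\bibitem[Og]{Og} R.~Ogilvie, \emph{Whitham deformations of nodal spectral curves of the sinh-Gordon equation}, arXiv:2610.40197.

\bibitem[PP]{PP} F.~Pedit, U.~Pinkall, \emph{Quaternionic analysis on Riemann surfaces and differential geometry}, Doc. Math., Extra Vol. ICM II (1998), 389--400.

\bibitem[PS]{PS} U.~Pinkall, I.~Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. \textbf{130} (1989), 407--451.

\bibitem[Wr]{Wr} O.~C.~Wright III, \emph{Maximal densities of finite-gap solutions of the sine-Gordon equation}, arXiv:2607.03555.
\end{thebibliography}

\end{document}
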